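\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HM}{\mathcal{HM}}

\title{\bfseries A short proof of the second stability\\ of the Kleitman diameter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman's theorem gives the largest size of a family of subsets of $[n]$ with diameter at most $s$. Frankl found the largest size when subfamilies of the extremal families are excluded, and Wu, Li, Feng, Liu and Yu obtained the next level of stability through a long case analysis. We give a short proof of their theorem for the whole range $3\le s\le n-2$. We show that a large family of diameter at most $2d+1$ lies in a Hamming ball of radius $d+1$, and that the same holds for diameter at most $2d$ after a parity coordinate is added. The outermost layer of the family is then intersecting, and every exceptional family comes from the Han--Kohayakawa theorem applied to this layer.
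\end{abstract}

{\bf AMS Classification}: 05C65; 05D05

{\bf Key words}: Extremal set theory; Kleitman diameter theorem; Stability; Radius

\section{Introduction}

Many theorems of extremal set theory bound the size of a family in terms of the intersections, unions or symmetric differences of its members. A stability result asks how much the bound drops once the extremal families are ruled out. We first fix some notation. Write $[n]=\{1,\dots,n\}$, and let $2^{[n]}$, $\binom{[n]}{k}$ and $\binom{[n]}{\le k}$ consist of all subsets of $[n]$, those of size $k$, and those of size at most $k$. For $\cF\subseteq 2^{[n]}$, put $\cF_k=\cF\cap\binom{[n]}{k}$. A family is \emph{$t$-intersecting} if any two members share at least $t$ elements, and \emph{intersecting} if this holds with $t=1$.

\subsection{Restricted intersection: Erd\H{o}s--Ko--Rado's theorem}

Let $n\ge 2k+1$. By the theorem of Erd\H{o}s, Ko and Rado \cite{EKR}, the largest intersecting families in $\binom{[n]}{k}$ are the \emph{full stars}, which consist of all $k$-sets through a fixed element. Hilton and Milner \cite{HM} showed that the largest ones not contained in a full star are, up to isomorphism,
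\[
\HM(n,k)=\Big\{F\in\tbinom{[n]}{k}: 1\in F,\ F\cap\{2,\dots,k+1\}\ne\emptyset\Big\}\cup\big\{\{2,\dots,k+1\}\big\}
\]
and, when $k=3$, also $\cT(n,3)=\{F\in\binom{[n]}{3}:|F\cap[3]|\ge2\}$. The next step is the following.

\begin{theorem}[Han and Kohayakawa \cite{HK}]\label{thm:HK}
Let $k\ge3$ and $n\ge 2k+1$. If $\cF\subseteq\binom{[n]}{k}$ is intersecting and
\[
|\cF|>\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2,
\]
then $\cF$ is contained in a full star, in a copy of $\HM(n,k)$, or, when $k=3$, in a copy of $\cT(n,3)$.
\end{theorem}

In the first two cases, some element lies in all but at most one member of $\cF$.

\subsection{Restricted union: Katona's theorem}

A family is \emph{$s$-union} if the union of any two members has size at most $s$. For $2\le s\le n-2$, Katona \cite{Kat} proved that the largest $s$-union families in $2^{[n]}$ are
\[
\cK(n,2d)=\tbinom{[n]}{\le d},\qquad
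\cK(n,2d+1)=\tbinom{[n]}{\le d}\cup\Big\{F\in\tbinom{[n]}{d+1}:1\in F\Big\}.
\]
The first stability result is due to Frankl \cite{Fr1} and the second to Li and Wu \cite{LW}; see \cite{WFL,FW} for further refinements. The families at the first level are
\begin{align*}
\cH(n,2d)&=\tbinom{[n]}{\le d-1}\cup\{D\}\cup\Big\{F\in\tbinom{[n]}{d}:F\cap D\ne\emptyset\Big\},\qquad D\in\tbinom{[n]}{d+1},\\
\cH(n,2d+1)&=\tbinom{[n]}{\le d}\cup\HM(n,d+1),
\end{align*}
together with
\[
\cH^*(n,4)=\{F\subseteq[n]:|F\setminus[2]|\le1\},\qquad \cT(n,5)=\tbinom{[n]}{\le2}\cup\cT(n,3).
\]
The name of a family stands for any of its copies under permutations of $[n]$.

\subsection{Restricted diameter: Kleitman's theorem}

Let $A+B$ denote the symmetric difference of $A$ and $B$, and call $|A+B|$ their \emph{distance}. The \emph{diameter} $\Delta(\cF)$ is the largest distance between two members of $\cF$. A \emph{translation} of $\cF$ is a family $\cF+U=\{F+U:F\in\cF\}$.

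Kleitman \cite{Kle} proved that $\Delta(\cF)\le s\le n-2$ implies $|\cF|\le|\cK(n,s)|$. Frankl \cite{Fr2} improved the bound to $|\cH(n,s)|$ for families that lie in no translation of $\cK(n,s)$. Li and Wu \cite{LW} asked for the next level, and Wu, Li, Feng, Liu and Yu \cite{WLFLY} settled the question. Their answer involves three more families. For $R\in\binom{[n]}{d+2}$ and $W\in\binom{[n]}{3}$, these can be written as
\begin{align*}
\cR(n,2d)&=\tbinom{[n]}{\le d-2}\cup\{R\}\cup\big\{F\subseteq[n]:|F|\in\{d-1,d\},\ F\cap R\neq\emptyset\big\},\\
\cR^*(n,4)&=2^W\cup\big\{P\cup\{y\}:P\subseteq W,\ |P|\text{ even},\ y\in[n]\setminus W\big\},\\
\cU^*(n,4)&=2^W\cup\big\{P\cup\{y\}:P\subseteq W,\ |P|\text{ odd},\ y\in[n]\setminus W\big\}.
\end{align*}

\subsection{Main results}

Our aim is a short proof of the main theorem of \cite{WLFLY}.

\begin{theorem}[Wu, Li, Feng, Liu and Yu \cite{WLFLY}]\label{thm:main}
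Let $3\le s\le n-2$. Let $\cF\subseteq2^{[n]}$ have diameter at most $s$ and lie in no translation of $\cK(n,s)$ or $\cH(n,s)$.
\begin{itemize}
\item[\rm(i)] If $s=3$, then $|\cF|\le8$.
\item[\rm(ii)] Let $s=2d$ with $d\ge2$. Assume that $\cF$ lies in no translation of $\cR(n,2d)$ and, when $d=2$, in no translation of $\cH^*(n,4)$, $\cR^*(n,4)$ or $\cU^*(n,4)$. Then
\[
|\cF|\le\sum_{i=0}^d\binom ni-\binom{n-d-1}{d}-\binom{n-d-2}{d-1}+2.
\]
\item[\rm(iii)] Let $s=2d+1$ with $d\ge2$. When $d=2$, assume that $\cF$ lies in no translation of $\cT(n,5)$. Then
\[
|\cF|\le\sum_{i=0}^d\binom ni+\binom{n-1}{d}-\binom{n-d-2}{d}
-\min\left\{\binom{n-d-3}{d-1}-2,\ \binom{n-d-3}{d}-1\right\}.
\]
\end{itemize}
\end{theorem}

We derive it from a statement with no exceptional families. The \emph{radius} of $\cF$ is the least $r$ such that some translation of $\cF$ has only members of size at most $r$. Call $\cF$ \emph{pure} if the sizes of its members all have the same parity. For $d\ge1$ and $N\ge2d+3$, put
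\begin{equation}\label{eq:par}
v=\sum_{i=0}^d\binom{N-1}{i},\quad
\alpha=\binom{N-d-2}{d},\quad
\beta=\binom{N-d-3}{d-1},\quad
\gamma=\binom{N-d-3}{d}.
\end{equation}

\begin{theorem}\label{thm:radius}
Let $d\ge1$ and $N\ge2d+3$, and let $\cF\subseteq2^{[N]}$ have radius at least $d+2$.
\begin{itemize}
\item[\rm(i)] If $d\ge2$, $\cF$ is pure and $\Delta(\cF)\le2d$, then $|\cF|\le v-\alpha-\beta+2$.
\item[\rm(ii)] If $\Delta(\cF)\le2d+1$, then $|\cF|\le2v-\alpha-\gamma+1$.
\end{itemize}
\end{theorem}

This also explains the two terms in Theorem \ref{thm:main}(iii). The first is the Han--Kohayakawa bound, which applies when the radius is at most $d+1$. The second covers all larger radii.

\section{Preliminaries}

From now on $d\ge1$ and $N\ge2d+3$, and we use the notation \eqref{eq:par}. Note that $\alpha=\beta+\gamma$ and $\beta\ge1$. All congruences are modulo $2$. A \emph{center} of a family is a set at distance at most $d+1$ from every member, so a family has a center exactly when its radius is at most $d+1$.

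\subsection{Two pure families}

Define
\[
\cB=\{X\subseteq[N]:|X|\le d,\ |X|\equiv d\},
\]
and, when $d=2$ and $W\in\binom{[N]}{3}$,
\[
\cB^*_W=\{X\subseteq[N]:|X|\text{ even},\ |X\setminus W|\le1\}.
\]
Pascal's identity gives $|\cB|=v$. The family $\cB^*_W$ consists of the four even subsets of $W$ and the sets $P\cup\{y\}$, where $P$ is one of the four odd subsets of $W$ and $y\notin W$. For $d=2$ we have
\begin{equation}\label{eq:two}
|\cB^*_W|=4N-8=v-\alpha+1,\qquad v-\alpha-\beta+2=3N-2.
\end{equation}

\subsection{The double down-shift}

Let $I\in\binom{[N]}{2}$. The family $S_I(\cF)$ is obtained from $\cF$ by replacing a member $F$ with $F\setminus I$ whenever $I\subseteq F$ and $F\setminus I\notin\cF$. This preserves the number of members and the parity of the size of each member.

\begin{lemma}\label{lem:shift}
If $|F+G|\le r$ for all $F\in\cF$ and $G\in\cG$, then the same holds for $S_I(\cF)$ and $S_I(\cG)$.
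\end{lemma}

\begin{proof}
The distance is unchanged if both sets move or neither does. By symmetry, suppose that $F$ moves and $G$ does not. If $I\subseteq G$, then $G\setminus I\in\cG$, and $|(F\setminus I)+G|=|F+(G\setminus I)|\le r$. Otherwise $|G\cap I|\le1$, and $|(F\setminus I)+G|\le|F+G|\le r$.
\end{proof}

Taking $\cG=\cF$ shows that $S_I$ does not increase the diameter. Taking $\cG=\{\emptyset\}$ or $\cG=\{T\}$ with $r=d$ gives
\begin{equation}\label{eq:ball}
\cF\subseteq\cB\ \Longrightarrow\ S_I(\cF)\subseteq\cB,
\qquad
\cF\subseteq\cB+T,\ I\subseteq T\ \Longrightarrow\ S_I(\cF)\subseteq\cB+(T\setminus I).
\end{equation}

\subsection{Shadows and cross-intersecting families}

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. Besides Theorem \ref{thm:HK}, we quote only the following two classical results. The first is a case of Katona's intersecting shadow theorem.

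\begin{lemma}[Katona \cite{Kat}]\label{lem:Kat}
Let $1\le t\le k$, and let $\cA$ be a $t$-intersecting family of $k$-sets. Then at least $|\cA|$ sets of size $k-t+1$ are contained in members of $\cA$.
\end{lemma}

\begin{lemma}[Hilton and Milner \cite{HM}]\label{lem:HM}
Let $k\ge1$ and $m\ge2k$. If $\cP,\cQ\subseteq\binom{[m]}{k}$ are non-empty and cross-intersecting, then $|\cP|+|\cQ|\le\binom mk-\binom{m-k}{k}+1$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:radius}}

\subsection{Structure of the proof and new ingredients}

Parts I and II prove the two halves of Theorem \ref{thm:radius}, and Part III deduces Theorem \ref{thm:main}.

Several ideas come from earlier work. Shifting a family down and then examining a step backwards with cross-intersection inequalities is the method of Frankl \cite{Fr2}, which is based on Kleitman's down-shift \cite{Kle} and is also followed in \cite{WLFLY}. Passing from even to odd diameter by parity is Frankl's ``parity trick'' \cite[Section 4]{Fr2}. Adding a parity coordinate is standard in coding theory, and $S_I$ is a special case of the compressions used for Harper's theorem; see \cite{FF}. The pairing of layers in Lemma \ref{lem:end} is Katona's \cite{Kat}. The connectivity argument in Lemma \ref{lem:back} is of the kind used in \cite[Section 3]{HK}.

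The proof in \cite{WLFLY} treats separately nine families in which a down-shift may land. It applies Theorem \ref{thm:HK} to the top layer only for odd diameter. We avoid this case analysis in three ways.
\begin{itemize}
\item With a parity coordinate, Theorem \ref{thm:HK} applies to even diameter as well, and the six families for even $s$ reduce to two types.
\item The property we carry backwards along the shifts is having a center. It passes through a shift for free whenever the associated reflection fixes a center.
\item The odd case follows from the even one, with no backward step of its own.
\end{itemize}
We do not use the stability theorems of \cite{Fr1,Fr2,LW}, or the refined cross-intersection inequalities needed in \cite{WLFLY}.

\subsection{Part I: Even diameter}

In this part $d\ge2$. Call $\cF\subseteq2^{[N]}$ \emph{large} if it is pure, $\Delta(\cF)\le2d$, and
\[
|\cF|>v-\alpha-\beta+2.
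\]
Translations and double down-shifts of large families are large. Theorem \ref{thm:radius}(i) says that every large family has a center. We first describe the large families that have one.

\begin{lemma}\label{lem:structure}
A large family with a center has a translation contained in $\cB\cup\{D\}$ for some $D\in\binom{[N]}{d+2}$, or, when $d=2$, in $\cB^*_W$ for some $W\in\binom{[N]}{3}$.
\end{lemma}

\begin{proof}
Translate the family $\cF$ so that $\emptyset$ is a center. If the sizes are congruent to $d$, then $\cF\subseteq\cB$. Otherwise they are congruent to $d+1$, and
\begin{equation}\label{eq:top}
|\cF|\le\sum_{i\le d-1,\ i\equiv d+1}\binom Ni+|\cF_{d+1}|=v-\binom{N-1}{d}+|\cF_{d+1}|.
\end{equation}
The layer $\cF_{d+1}$ is intersecting because $\Delta(\cF)\le 2d$. By \eqref{eq:top}, it has more than $\binom{N-1}{d}-\alpha-\beta+2$ members, so Theorem \ref{thm:HK} applies with $k=d+1$.

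If some $x$ lies in all but at most one member of $\cF_{d+1}$, then $\cF+\{x\}\subseteq\cB\cup\{D\}$ for a $(d+2)$-set $D$. Otherwise $d=2$, and there is a $3$-set $W$ such that every member of $\cF$ has at most one element outside $W$. Then $\cF+\{x\}\subseteq\cB^*_W$ for $x\in W$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $\cF$ be large, with all sizes congruent to $d+1$. If $S_I(\cF)=\cF$ for every $I$, then $\emptyset$ is a center of $\cF$.
\end{lemma}

\begin{proof}
The family is closed under deleting two elements from a member. Given $F,G\in\cF$, we can therefore delete from $F$ all but at most one of the elements of $F\cap G$. The resulting member is at distance at least $|F\cup G|-1$ from $G$. Hence $\cF$ is $(2d+1)$-union.

Let $1\le i\le d-1$. The complements of the members of $\cF_{2d+2-i}$ have size $N-2d-2+i$ and form an $(N-2d-1)$-intersecting family. By Lemma \ref{lem:Kat}, they contain at least $|\cF_{2d+2-i}|$ sets of size $i$. None of these belongs to $\cF$, by the union property. Thus
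\[
|\cF_i|+|\cF_{2d+2-i}|\le\binom Ni,
\]
and this also holds for $i=0$. Summing over $i\le d-1$ with $i\equiv d+1$ gives \eqref{eq:top}. So Theorem \ref{thm:HK} again applies to $\cF_{d+1}$.

If $\cF$ had a member of size greater than $d+1$, it would have a member $X$ of size $d+3$, and then $\binom{X}{d+1}\subseteq\cF_{d+1}$. But every element is avoided by at least two members of $\binom{X}{d+1}$, and for $d=2$ this family lies in no copy of $\cT(N,3)$. This contradicts Theorem \ref{thm:HK}.
\end{proof}

\begin{lemma}\label{lem:back}
If $\cG$ is large and $\cE=S_I(\cG)$ has a center, then $\cG$ has a center.
\end{lemma}

\begin{proof}
Suppose that $\cG$ has no center. Define the reflection $\sigma$ by $\sigma(X)=X+I$ if $|X\cap I|$ is even, and $\sigma(X)=X$ otherwise. It is an isometry, since it swaps the two elements of $I$ and then translates by $I$. Apart from the largeness of $\cE$, all we use about the shift is that
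\begin{equation}\label{eq:orbit}
|\cG\cap\{X,\sigma(X)\}|=|\cE\cap\{X,\sigma(X)\}|\qquad\text{for every }X\subseteq[N].
\end{equation}
In particular $\cG\subseteq\cE\cup\sigma(\cE)$, so a center of $\cE$ fixed by $\sigma$ would be a center of $\cG$. Hence every center of $\cE$ meets $I$ in an even number of elements.

By Lemma \ref{lem:structure}, some translation $\cE+U$ lies in $\cB\cup\{D\}$ with $|D|=d+2$, or in $\cB^*_D$ with $d=2$ and $|D|=3$. In both cases $U+\{x\}$ is a center of $\cE$ for every $x\in D$. Taking $x\in D\setminus I$ shows that $|U\cap I|$ is even, and it then follows that $D\cap I=\emptyset$. Translation by $U$ commutes with $\sigma$, so we may translate both families and assume that $U=\emptyset$. By \eqref{eq:orbit}, we may also replace $\cG$ with $\sigma(\cG)$ when convenient.

\medskip
{\bf Case 1. Assume that $\cE\subseteq\cB\cup\{D\}$.}
Fix $i\in I$. Since $\{i\}$ is not a center of $\cE$, we have $D\in\cE$. So exactly one of $D$ and $D\cup I$ belongs to $\cG$, and we may assume that it is $D$. The only members of $\cB$ that $\sigma$ maps out of $\cB$ are those of $\cZ=\binom{[N]\setminus I}{d}$. Put
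\[
\cP=\cZ\cap\cG,\qquad\cQ=\{Z\in\cZ:Z\cup I\in\cG\}.
\]
Then $\cG\subseteq\cB\cup\{D\}\cup(\cQ+I)$. Here $\cQ\ne\emptyset$, as otherwise $\{x\}$ would be a center of $\cG$ for $x\in D$. We claim that
\begin{equation}\label{eq:PQ}
|\cP|+|\cQ|\le|\cZ|-\alpha+1.
\end{equation}
Since $\Delta(\cG)\le2d$, the families $\cP$ and $\cQ$ are cross-intersecting. If $\cP\ne\emptyset$, then \eqref{eq:PQ} is Lemma \ref{lem:HM}. Now let $\cP=\emptyset$. For $Z\in\cQ$, the inequality $|D+(Z\cup I)|\le2d$ gives $|Z\cap D|\ge2$. With $m=N-d-4\ge d-1$, we obtain
\[
|\cZ|-|\cQ|\ge\binom md+(d+2)\binom m{d-1}\ge\binom md+2\binom m{d-1}+\binom m{d-2}=\binom{m+2}{d}=\alpha,
\]
where we used $\binom m{d-2}=\frac{d-1}{m-d+2}\binom m{d-1}\le(d-1)\binom m{d-1}$. This proves \eqref{eq:PQ}.

There are $\beta$ sets of size $d$ that contain $i$ and avoid $D$. They lie in $\cB\setminus\cZ$ and are at distance $2d+2$ from $D$, so they are not in $\cG$. Consequently
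\[
|\cG|\le(v-|\cZ|-\beta)+1+|\cP|+|\cQ|\le v-\alpha-\beta+2,
\]
which contradicts the largeness of $\cG$.

\medskip
{\bf Case 2. Assume that $d=2$ and $\cE\subseteq\cB^*_D$.}
By \eqref{eq:two}, $\cE$ misses at most $N-7$ members of $\cB^*_D$. There are $N-5$ elements outside $D\cup I$. So two of them, say $y_1$ and $y_2$, are such that $\cE$ contains all eight sets $P\cup\{y_j\}$, where $P$ is an odd subset of $D$ and $j\in\{1,2\}$. For each of these sets $X$, the family $\cG$ contains $X$ or $X\cup I$. Since $\Delta(\cG)\le4$,
\begin{equation}\label{eq:four}
\text{if $X,X'$ avoid $I$ and $|X+X'|=4$, then $X$ and $X'\cup I$ are not both in $\cG$.}
\end{equation}
The sets $P\cup\{y_1\}$ and $P'\cup\{y_2\}$ are at distance $4$ whenever $P\neq P'$. These pairs form a connected graph on the eight sets, namely $K_{4,4}$ minus a perfect matching. By \eqref{eq:four}, either $\cG$ or $\sigma(\cG)$ contains all eight sets, and we may assume that $\cG$ does.

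A member of $\cG$ outside $\cB^*_D$ has the form $X'\cup I$, where $X'\in\cB^*_D$ avoids $I$. But every such $X'$ is at distance $4$ from one of the eight sets. Indeed, if $X'\subseteq D$, take $(D\setminus X')\cup\{y_1\}$. If $X'=P'\cup\{y\}$ with $y\notin D$, take $P\cup\{y_j\}$ with $P\ne P'$ and $y_j\ne y$. So \eqref{eq:four} gives $\cG\subseteq\cB^*_D$. Then $\cG$ has a center, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:radius}(i)]
Let $\cF$ be large, and translate it so that all sizes are congruent to $d+1$. Apply double down-shifts as long as one of them changes the family. The process stops, because the sum of the sizes of the members decreases. The last family has a center by Lemma \ref{lem:end}. By Lemma \ref{lem:back}, so does every earlier one, including $\cF$.
\end{proof}

\subsection{Part II: Odd diameter}

We allow $d=1$ again. The next lemma is the even case of Frankl's stability theorem \cite{Fr2}, stated for pure families. It follows quickly from Part I.

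\begin{lemma}\label{lem:first}
If $\cA\subseteq2^{[N]}$ is pure, $\Delta(\cA)\le2d$ and $|\cA|\ge v-\alpha+2$, then $\cA$ lies in a translation of $\cB$.
\end{lemma}

\begin{proof}
Let $d\ge2$. Then $\cA$ is large, so Theorem \ref{thm:radius}(i) and Lemma \ref{lem:structure} apply. By \eqref{eq:two}, the family $\cB^*_W$ is too small, so we may assume that $\cA\subseteq\cB\cup\{D\}$. If $D\in\cA$, then $\cA$ misses the $\alpha$ sets of size $d$ that avoid $D$, and $|\cA|\le v-\alpha+1$. Hence $\cA\subseteq\cB$.

Let $d=1$, so that $|\cA|\ge5$. Translate so that $\emptyset\in\cA$. The other members form an intersecting family of at least four pairs, so they have a common element $x$. Then $\cA+\{x\}\subseteq\cB$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:radius}(ii)]
Suppose that $|\cF|\ge2v-\alpha-\gamma+2$. Split $\cF$ by the parity of size into pure families $\cA$ and $\cA'$ with $|\cA|\ge|\cA'|$. Distances within each part are even, so both parts have diameter at most $2d$. Since $\gamma\le\alpha-1$, we have $|\cA|\ge v-\alpha+2$. By Lemma \ref{lem:first}, we may translate $\cF$ so that $\cA\subseteq\cB$.

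As $\emptyset$ is not a center, $\cF$ has a member $X$ with $|X|\ge d+2$. Then $X\in\cA'$, so $|X|\equiv d+1$ and $|X|\ge d+3$. Apply shifts $S_I$ with $I\subseteq X$ to both $\cA$ and $\{X\}$ until $X$ has shrunk to size $d+3$. By Lemma \ref{lem:shift} and \eqref{eq:ball}, the image of $\cA$ lies in $\cB$ and within distance $2d+1$ of this $(d+3)$-set. So it misses the $\gamma$ sets of size $d$ that avoid the $(d+3)$-set. Hence $|\cA|\le v-\gamma$, and therefore $|\cA'|\ge v-\alpha+2$.

Return to the unshifted families. Lemma \ref{lem:first} gives $\cA'\subseteq\cB+T$ for some $T$. Here $|T|$ is odd, and $|T|\ge|X|-d\ge3$. Apply shifts $S_I$ with $I\subseteq T$ to both $\cA$ and $\cA'$. By Lemma \ref{lem:shift} and \eqref{eq:ball}, we reach families of the same sizes, still denoted by $\cA$ and $\cA'$, such that
\[
\cA\subseteq\cB,\qquad\cA'\subseteq\cB+T,\qquad|T|=3,
\]
and all distances between $\cA$ and $\cA'$ are at most $2d+1$. Put
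\[
\cZ=\tbinom{[N]\setminus T}{d},\qquad\cP=\cZ\cap\cA,\qquad\cQ=\{Z\in\cZ:Z\cup T\in\cA'\}.
\]
The families $\cP$ and $\cQ$ are cross-intersecting. They are non-empty, because $|\cZ|=\binom{N-3}{d}\ge\alpha$, while $\cA$ and $\cA'$ miss fewer than $\alpha$ members of $\cB$ and $\cB+T$, respectively. Lemma \ref{lem:HM} gives $|\cP|+|\cQ|\le|\cZ|-\gamma+1$. Thus
\[
|\cF|\le2(v-|\cZ|)+|\cP|+|\cQ|\le2v-|\cZ|-\gamma+1\le2v-\alpha-\gamma+1,
\]
a contradiction.
\end{proof}

\subsection{Part III: From the radius to the exceptional families}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
First let $s=2d+1$ with $d\ge1$, and take $N=n$. Note that
\[
2v=\sum_{i=0}^d\binom ni+\binom{n-1}{d}.
\]
If $\cF$ has no center, then Theorem \ref{thm:radius}(ii) gives $|\cF|\le2v-\alpha-\gamma+1$. This proves (iii) in this case. It also proves (i), since for $d=1$ the bound is $2n-(n-3)-(n-4)+1=8$.

If $\cF$ has a center, translate it so that $\cF\subseteq\binom{[n]}{\le d+1}$. The layer $\cF_{d+1}$ is intersecting. By hypothesis, it lies in no full star, in no copy of $\HM(n,d+1)$ and, when $d=2$, in no copy of $\cT(n,3)$. For $d=1$ this is impossible, since an intersecting family of pairs lies in a star or a triangle. For $d\ge2$, Theorem \ref{thm:HK} gives
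\[
|\cF|\le\sum_{i=0}^d\binom ni+\binom{n-1}{d}-\alpha-\beta+2.
\]
This completes the proof of (i) and (iii).

Now let $s=2d$ with $d\ge2$, and take $N=n+1$. The bound in (ii) is $v-\alpha-\beta+2$; suppose that it fails. Form $\widehat\cF\subseteq2^{[N]}$ by adding the element $N$ to each member of $\cF$ of odd size. Distances in $\widehat\cF$ are even and at most $2d+1$, so $\widehat\cF$ is large. By Theorem \ref{thm:radius}(i) and Lemma \ref{lem:structure}, some translation $\cG=\widehat\cF+U$ lies in $\cB\cup\{D\}$ or in $\cB^*_W$. Deleting $N$ from all members of $\cG$ yields $\cF'=\cF+(U\setminus\{N\})$. There are three possibilities.
\begin{itemize}
\item If $\cG\subseteq\cB$, then $\cF'\subseteq\cK(n,2d)$.
\item If $D\in\cG\subseteq\cB\cup\{D\}$, then every $d$-set in $\cG$ meets $D$. So $\cF'\subseteq\cH(n,2d)$ when $N\in D$, and $\cF'\subseteq\cR(n,2d)$ when $N\notin D$.
\item If $d=2$ and $\cG\subseteq\cB^*_W$, then $\cF'\subseteq\cH^*(n,4)$ when $N\in W$, and $\cF'\subseteq\cU^*(n,4)$ when $N\notin W$.
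\end{itemize}
Each contradicts the hypothesis, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{Fr1} P. Frankl, A stability result for the Katona theorem, J. Combin. Theory Ser. B 122 (2017) 869--876.

\bibitem{Fr2} P. Frankl, A stability result for families with fixed diameter, Combin. Probab. Comput. 26 (2017) 506--516.

\bibitem{FF} P. Frankl, Z. F\"uredi, A short proof for a theorem of Harper about Hamming-spheres, Discrete Math. 34 (1981) 311--313.

\bibitem{FW} P. Frankl, J. Wang, The overflow in the Katona theorem, Comb. Theory 6 (2) (2026), \#7.

\bibitem{HK} J. Han, Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, Proc. Amer. Math. Soc. 145 (2017) 73--87.

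\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967) 369--384.

\bibitem{Kat} G. O. H. Katona, Intersection theorems for systems of finite sets, Acta Math. Acad. Sci. Hungar. 15 (1964) 329--337.

\bibitem{Kle} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, J. Combin. Theory 1 (1966) 209--214.

\bibitem{LW} Y. Li, B. Wu, Stabilities for non-uniform $t$-intersecting families, Electron. J. Combin. 31 (2024); arXiv:2401.07624.

\bibitem{WFL} Y. Wu, L. Feng, Y. Li, A result for hemi-bundled cross-intersecting families, Adv. in Appl. Math. 169 (2025) 102912.

\bibitem{WLFLY} Y. Wu, Y. Li, L. Feng, J. Liu, G. Yu, Stabilities of the Kleitman diameter theorem, arXiv:2411.08325.

\end{thebibliography}

\end{document}
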